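\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sIn}{\mathsf{in}}
\newcommand{\sOut}{\mathsf{out}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\SpO}{\mathrm{SpO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
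\newtheorem{rmk}[thm]{Remark}

\title{On the super Schwarzian field theory: a construction and an exact solution from the projective invariants of the supercircle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the $N=1$ super Schwarzian field theory. This is the integral over the contactomorphisms of the supercircle, modulo the projective supergroup $\SpO_+(2|1)$, weighted by the exponential of the super Schwarzian derivative. Its restriction to a finite set of points is an explicit Berezin density, made of the even and odd projective invariants and of one special function. We prove that these densities are compatible, have finite integrals, and come from a Berezin--Wiener integral. They satisfy the integration by parts formula of the theory for all contact vector fields, even and odd, and this formula determines the Hamiltonian up to a constant.

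We then solve the theory. We prove the partition function predicted by Stanford and Witten and the two-point function predicted by Mertens, Turiaci and Verlinde. We also compute the correlation functions of any number of non-crossing chords, and the law of the super cross-ratio.
\end{abstract}

\noindent\textbf{Keywords}: Supercircle, Schwarzian derivative, Cross-ratio, Berezin integral, Exponential functionals of Brownian motion

\tableofcontents

\section{Introduction}

The Schwarzian derivative and the cross-ratio are, respectively, the action and the basic observable of a quantum field theory. Its fields are the diffeomorphisms of the circle modulo homographies, and it describes two-dimensional gravity and the Sachdev--Ye--Kitaev model at low energy. Stanford and Witten \cite{SW} obtained its partition function by formal localization, and Mertens, Turiaci and Verlinde \cite{MTV} obtained its correlation functions from Liouville theory. Following work of Belokurov and Shavgulidze \cite{BS}, these results became theorems: Bauerschmidt, Losev and Wildemann \cite{BLW} constructed the measure and computed its mass, and Losev \cite{Los} computed its non-crossing correlation functions.

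Both ingredients have counterparts on the supercircle. The super Schwarzian derivative is due to Friedan \cite{Fri} and Radul \cite{Rad}, and the even and odd projective invariants go back to the theory of super Riemann surfaces, see \cite{Man}. Michel and Duval \cite{MD} derived the invariants from the action of the projective supergroup, and then the Schwarzian from the invariants, by a Cartan formula. The corresponding field theory appeared in \cite{FGMS}, and it is the boundary theory of Jackiw--Teitelboim supergravity \cite{SW2}. Its partition function and two-point function were predicted in \cite{SW} and \cite{MTV}; see also \cite{FM}. As far as we know, the integral itself has not been given a mathematical definition. The method of \cite{BLW} does not apply as it stands: there is no underlying positive measure, and the gauge group has odd directions which mix the Brownian field with the fermion.

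We first construct this integral for $N=1$. We define a Berezin--Wiener integral along an arc and compute its transition kernel. Up to a factor at each end, the kernel is a function of one projective invariant. When two arcs meet, their end factors combine into the even and odd three-point invariants. The arcs can therefore be glued around the supercircle in a projectively invariant way, and the result can be divided by the projective supergroup. We then prove the integration by parts formula which expresses that the weight is the exponential of the super Schwarzian derivative. It rests on an operator identity, in which the Schwarzian measures the failure of a Dirac operator to commute with a contactomorphism.

We next solve the theory. Besides the predicted formul{\ae}, we find that the even invariants attached to any triangulation of an inscribed polygon have a positive joint law, which we give explicitly.

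Several ideas are borrowed. The reduction to Liouville quantum mechanics is due to Bagrets, Altland and Kamenev \cite{BAK}, and its supersymmetric form is used in \cite{MTV}. Gluing propagators around a polygon is the method of Kitaev and Suh \cite{KS} and of Yang \cite{Yan}, applied with supersymmetry in \cite{LMRS}. These works use formal path integrals. Our kernel is a super analogue of Yor's formula \cite{Yor}, and its components are related to the Morse potential studied in \cite{AMS}. Fermionic Feynman--Kac formul{\ae} were developed by Rogers \cite{Rog}. The invariants we attach to polygons are, in substance, the coordinates of Penner and Zeitlin \cite{PZ}.

\medskip

Section \ref{Compendium} fixes the geometric setting, and Section \ref{Main} states the results. In Section \ref{Arc} we define the integral along an arc and compute its kernel. Section \ref{Gluing} carries out the gluing and derives the exact formul{\ae}. Section \ref{Anomaly} is devoted to integration by parts and uniqueness. Section \ref{Conclusion} discusses the scope of the results.

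\section{The supercircle and its projective invariants: A compendium}\label{Compendium}

We follow the conventions of \cite{MD}. Points are understood as in \cite{DM}, so odd parameters are allowed throughout. Inequalities between superfunctions refer to their reductions.

\subsection{Contactomorphisms and the Schwarzian derivative}

On $\bbR^{1|1}$, with coordinates $t=(x,\xi)$, put $D=\partial_\xi+\xi\partial_x$ and $F'=\partial_xF=D^2F$. The Euclidean invariants of two points are
\[
T_{ij}=[t_i,t_j]=x_j-x_i+\xi_i\xi_j,\qquad \eta_{ij}=\{t_i,t_j\}=\xi_j-\xi_i .
\]
Applying $D$ to $T_{ij}$, in either point, gives $\eta_{ij}$. We also have
\begin{equation}\label{Taylor}
T_{02}=T_{01}+T_{12}-\eta_{01}\eta_{12},\qquad F(t_1)=(F+\eta_{01}DF)(x_0+T_{01},\xi_0).
\end{equation}

A contactomorphism $\Psi=(\varphi,\psi)$ satisfies $D\varphi=\psi D\psi$, so that $D(F\circ\Psi)=D\psi\cdot(DF)\circ\Psi$. With $V=\log|D\psi|$, its Schwarzian derivative is, in Friedan's normalization,
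\[
S(\Psi)=D^3V-V'\,DV .
\]
This is a $1$-cocycle with values in the $\frac32$-densities, and it vanishes on homographies. The contact vector fields are $X_f=f\partial_x+\half(Df)D$, with $f$ even; odd fields are included by means of odd parameters. Along the flow of $X_f$ one has, to first order, $V=\half f'$ and $S=\half D^5f$.

\subsection{The projective invariants}\label{Invariants}

Let $Z=(p,q,\zeta)$ denote a point of $\bbR^{2|1}$, and put
\begin{align*}
\lambda_{01}&=\la Z_0,Z_1\ra=p_0q_1-q_0p_1+\zeta_0\zeta_1,\qquad r_{01}=1/\lambda_{01},\\
\Theta_{012}&=\zeta_0\lambda_{12}+\zeta_1\lambda_{20}+\zeta_2\lambda_{01}-\zeta_0\zeta_1\zeta_2 .
\end{align*}
Let $G=\SpO_+(2|1)$ be the connected supergroup preserving $\la\,\cdot\,,\cdot\,\ra$. It preserves the Berezin density $dZ$, defined by $\int dZ\,F=\int dp\,dq\,\partial_\zeta F$.

In the \emph{affine chart} $p>0$ we use the coordinates $b=(x,\xi,u)$ given by $Z=y^{-1}(1,x,\xi)$, where $y=e^u$. Then $\int db\,F=\int dx\,du\,\partial_\xi F$ defines the density $db=y\,dZ$, and
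\begin{equation}\label{lambdaTheta}
\lambda_{01}=\frac{T_{01}}{y_0y_1},\qquad \Theta_{012}=\frac{\eta_{12}T_{01}-\eta_{01}T_{12}}{y_0y_1y_2}.
\end{equation}
Thus $\Theta$ is invariant under the odd translations, as well as under $\SL(2,\bbR)$, hence under $G$. The odd invariant $J_{\mathsf p}$ of \cite{MD} is $\pm\Theta_{012}(\lambda_{01}\lambda_{12}\lambda_{02})^{-1/2}$.

For $n\geq2$, let $\cC_n\subset(\bbR^{2|1})^n$ be the open set where $\lambda_{ij}>0$ for all $1\leq i<j\leq n$. We extend the indices by $Z_{i+n}=-Z_i$. The group $G$ acts simply transitively on the pairs with $\lambda_{12}=1$, since such a pair is completed to an element of $G$ by its normalized orthogonal vector. Hence $\cC_n\cong G\times\Sigma_i$, where the \emph{slice} $\Sigma_i$ is defined by
\[
Z_i=(1,0,0),\qquad Z_{i+1}=(0,\lambda_{i,i+1},0).
\]
As $G$ is unimodular, an invariant density $\Omega$ on $\cC_n$ defines a density $\Omega/dg$ on $\cC_n/G$. On $\cC_2$, the density $dZ_1dZ_2$ is invariant and homogeneous of degree one in $Z_2$. We can therefore normalize the Haar density $dg$ by
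\begin{equation}\label{Haar}
dZ_1\,dZ_2=-8\,dg\,d\lambda_{12}.
\end{equation}

Put $\Lambda=\sum_{1\leq i<j\leq n}(\lambda_{ij}+\lambda_{ij}^{-1})$. The even linear coordinates on a slice are bounded by $\Lambda^2$. An invariant superfunction is \emph{moderate} if, on a slice, each derivative of its components is bounded by a power of $\Lambda$. The choice of slice is immaterial, because the changes of slice are polynomial in the coordinates and in the $\lambda_{ij}^{-1}$. For functions of one variable $r>0$ we use the same word, with $r+r^{-1}$ in place of $\Lambda$. We denote by $\cR$ the space of functions all of whose derivatives are $O((r+r^{-1})^{-M})$ for every $M$.

\subsection{Fields, action and observables}

Fix $\beta>0$. The Neveu--Schwarz supercircle of length $\beta$ is the quotient of $\bbR^{1|1}$ by $(\tau,\theta)\mapsto(\tau+\beta,-\theta)$. A \emph{field} is a contactomorphism $\Phi=(\varphi,\psi)$ from it onto the projective superline. The lift $Z=(D\psi)^{-1}(1,\varphi,\psi)$ of $\Phi$ is $G$-equivariant, and $Z(\tau+\beta,-\theta)=-Z(\tau,\theta)$. The action is
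\[
\cA(\Phi)=\frac12\int_0^\beta DS(\Phi)(\tau,0)\,d\tau .
\]
A coupling constant in front of $\cA$ would be absorbed by rescaling $\tau$.

In the affine chart, write $\Phi(\tau,0)=(x,\xi)$ and $\log D\psi=u+\theta\chi$. The functions $u(\tau)$ and $\chi(\tau)$ are unconstrained, and
\begin{equation}\label{free}
\dot\xi=y\chi,\qquad \dot x=y^2-\xi\dot\xi,\qquad DS(\Phi)(\tau,0)=\ddot u-\dot u^2+\chi\dot\chi .
\end{equation}

For two points $z=(\tau,\theta)$ and $z'=(\tau',\theta')$ with $\tau<\tau'<\tau+\beta$, the basic invariant is
\[
r(z,z')=\frac1{\la Z(z),Z(z')\ra}=\frac{D\psi(z)\,D\psi(z')}{[\Phi(z),\Phi(z')]}.
\]
The super cross-ratio of four image points is, up to sign, a ratio of four such factors.

Choose times $\tau_1<\dots<\tau_n<\tau_1+\beta$, extended by $\tau_{i+n}=\tau_i+\beta$. A field gives a point of $\cC_n$, namely $Z_i=Z(\tau_i,0)$, and odd invariants $\nu_i$. Here $\nu_i$ is the $\theta$-derivative of $\log r((\tau_{i-1},0),(\tau_i,\theta))$. In the affine chart,
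\begin{equation}\label{nu}
\nu_i=\chi(\tau_i)-y_i\,\eta_{i-1,i}/T_{i-1,i}.
\end{equation}

\begin{defi}
An \emph{observable} at the times $\tau_i$ is a sum
\[
F=\sum_{\epsilon\in\{0,1\}^n}F_\epsilon\,\nu_1^{\epsilon_1}\cdots\nu_n^{\epsilon_n},
\]
where the $F_\epsilon$ are superfunctions on $\cC_n$. It is \emph{moderate} if the $F_\epsilon$ are invariant and moderate.
\end{defi}

By (\ref{lambdaTheta}) and (\ref{nu}), replacing $\tau_{i-1}$ by another time changes $\nu_i$ by a term of the form $\pm\Theta/\lambda\lambda$. A moderate observable therefore remains one when times are added. All powers of the $r(z_i,z_j)$, with arbitrary $\theta_i$, are moderate observables. So are the super cross-ratios and the odd projective invariants of the points $\Phi(z_i)$.

\section{Main results}\label{Main}

\subsection{The construction of the theory}

Let $K_\nu$ be the Macdonald function. For $k\geq0$ and $r>0$, put
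\[
w_k(r)=\sqrt r\,K_{\frac12+ik}(r)=w_k^+(r)+iw_k^-(r),\qquad \varrho(dk)=\frac4{\pi^2}\cosh(\pi k)\,dk ,
\]
with $w_k^\pm$ real, and define
\begin{equation}\label{omega}
\omega_\tau(r)=\int_0^\infty e^{-\tau k^2/2}\,w_k^+(r)\,\varrho(dk),\qquad\tau>0.
\end{equation}
We shall see that $\omega_\tau$ is nonnegative and belongs to $\cR$.

Let $\Cl=\bbR\oplus\bbR c$ be the Clifford algebra on an odd generator $c$ with $c^2=\half$, and put $\tr(a+a'c)=a$. The generator $c$, the operator $D$, the odd functions and the symbols $dZ_i$ obey the sign rule among themselves. The $dZ_i$ are odd, and are moved to the left before integrating. We attach an even factor to each side and to each vertex of the polygon $(Z_1,\dots,Z_n)$:
\begin{align}
e_i&=\half\sqrt{r_{i-1,i}}\;\omega_{\tau_i-\tau_{i-1}}(r_{i-1,i})\;c\,dZ_i,\label{edge}\\
v_i&=\exp\left(-\frac{\lambda_{i-1,i+1}+2\,\Theta_{i-1,i,i+1}\,c}{2\,\lambda_{i-1,i}\,\lambda_{i,i+1}}\right).\label{vertex}
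\end{align}
To an observable $F$ we associate the Berezin density
\begin{equation}\label{Omega}
\Omega(F)=\sum_\epsilon F_\epsilon\,\tr\big(e_1c^{\epsilon_1}v_1\;e_2c^{\epsilon_2}v_2\cdots e_nc^{\epsilon_n}v_n\big).
\end{equation}
We put
\[
\la F\ra_\beta=\int_{\cC_n/G}\frac{\Omega(F)}{dg},\qquad I(F)=\int_{\cC_n}\Omega(F).
\]
The first integral is for invariant $F$. The second is the same integral before division by the gauge group, and is meant for compactly supported $F$.

In the next statement, $P_\tau$ is the transition operator of the Gaussian integral over $(u,\chi)$ with the action given by (\ref{free}). It is defined in Section \ref{Arc}. For a contact vector field $X$ on the projective superline, $\delta_X$ denotes the derivative along $\Phi\mapsto\exp(\varepsilon X)\circ\Phi$, and
\[
\cW_X(\tau)=\half\,\delta_X DS(\Phi)(\tau,0)
\]
is the variation of the Lagrangian.

\begin{thm}\label{ThmA}
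\begin{enumerate}
\item For every moderate observable $F$, the integral $\la F\ra_\beta$ converges absolutely on each slice. Its value does not depend on the slice, on which time is numbered first, or on the finite set of times used to write $F$. Thus $\la\,\cdot\,\ra_\beta$ is a rotation invariant linear functional on the algebra of all moderate observables.

\item In the affine chart, $I$ is the Berezin--Wiener integral. Precisely, let $F_1,\dots,F_n$ be compactly supported functions of $(b,\chi)$, whose supports lie over disjoint intervals of the $x$-axis, in increasing order. For $F=\prod_iF_i(b(\tau_i),\chi(\tau_i))$ one has
\begin{equation}\label{local}
I(F)=\int\tr\Big[F_1P_{\tau_2-\tau_1}F_2\cdots P_{\tau_n-\tau_{n-1}}F_n\,\Xi(\,\cdot\,,b_1)\Big](b_1),
\end{equation}
where $\chi$ is replaced by $c$ on the right. The factor $\Xi(b_n,b_1)$ is a smooth even density in $b_1$, independent of $F$, which accounts for the arc through infinity.

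\item For every contact vector field $X$, and every compactly supported observable $F$ at $n\geq3$ times,
\begin{equation}\label{Ward}
I(\delta_XF)+\int_0^\beta I\big(F\,\cW_X(\tau)\big)\,d\tau=0 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
Formula (\ref{Ward}) reads $\int\delta_X(Fe^{\cA})\,\mathcal D\Phi=0$. It is the precise sense in which $I$ is $e^{\cA}$ times a left Haar density on the group of contactomorphisms. It is the infinitesimal super version of the change of variables formula of \cite{BLW}. Proposition \ref{Unique} shows that it determines the generator of $P_\tau$ up to an additive constant.
\end{rmk}

\subsection{The exact solution}

For $r_1,r_2,r_3>0$, put $h_1=r_2r_3/r_1$, $h_2=r_3r_1/r_2$, $h_3=r_1r_2/r_3$, and
\[
\cT(r_1,r_2,r_3)=\tfrac14\big(\sqrt{h_1}+\sqrt{h_2}+\sqrt{h_3}\,\big)\,e^{-(h_1+h_2+h_3)/2}.
\]
For $\Delta>0$, put
\begin{equation}\label{Gamma}
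\Gamma_\Delta(k,k')=\frac{2^{\Delta-4}}{\Gamma(\Delta)}\sum_\pm\left|\Gamma\Big(\frac{\Delta+i(k\pm k')}2\Big)\,\Gamma\Big(\frac{\Delta+1+i(k\mp k')}2\Big)\right|^2 .
\end{equation}
We regard the supercircle as the boundary of a disk, and write $r_\gamma=r_{ij}$ for the chord $\gamma$ joining $\tau_i$ to $\tau_j$.

\begin{thm}\label{ThmB}
\begin{enumerate}
\item The partition function is
\[
\la1\ra_\beta=\int_0^\infty e^{-\beta k^2/2}\varrho(dk)=\Big(\frac2\pi\Big)^{3/2}\frac{e^{\pi^2/2\beta}}{\sqrt\beta}.
\]

\item Let $\gamma$ run over the sides and diagonals of a triangulation of the polygon with vertices $\tau_1,\dots,\tau_n$, where $n\geq3$. For moderate functions $F_\gamma$,
\[
\Big\la\prod_\gamma F_\gamma(r_\gamma)\Big\ra_\beta=\int\prod_{i=1}^n\omega_{\tau_i-\tau_{i-1}}(r_{i-1,i})\prod_{\text{triangles}}\cT(r_\gamma,r_{\gamma'},r_{\gamma''})\prod_\gamma F_\gamma(r_\gamma)\frac{dr_\gamma}{r_\gamma}.
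\]
In particular, the joint law of the $r_\gamma$ is a positive measure.

\item Consider non-crossing chords $\gamma$ with distinct end points, and weights $\Delta_\gamma>0$. They cut the disk into faces $\mathsf f$. Let $\tau_{\mathsf f}$ be the total length of the arcs bordering $\mathsf f$, and let $\gamma_\pm$ be the two faces bordering $\gamma$. Then
\[
\Big\la\prod_\gamma r_\gamma^{\Delta_\gamma}\Big\ra_\beta=\int\prod_\gamma\Gamma_{\Delta_\gamma}(k_{\gamma_+},k_{\gamma_-})\prod_{\mathsf f}e^{-\tau_{\mathsf f}k_{\mathsf f}^2/2}\varrho(dk_{\mathsf f}).
\]

\item With $C_\Delta=\la r_{12}^\Delta\ra_\beta$, the two-point function on the supercircle is
\[
\big\la r(z_1,z_2)^\Delta\big\ra_\beta=C_\Delta+\theta_1\theta_2\big(\half\Delta^2C_\Delta-\Delta\,C_{\Delta+1}\big).
\]
\end{enumerate}
\end{thm}

Up to normalizations, the first formula is the prediction of \cite{SW}, and the third one, for a single chord, is that of \cite{MTV}.

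For $a\in\cR$, put $\widehat a(k)=\int_0^\infty a(r)\,w_k^+(r)\,dr/r$.

\begin{cor}\label{CorCross}
Let $t_i=\Phi(\tau_i,0)$, for $i=1,\dots,4$. The super cross-ratio
\[
\mathsf x=\frac{[t_1,t_2][t_3,t_4]}{[t_2,t_3][t_1,t_4]}
\]
has a positive law, with moments of all complex orders $s$:
\[
\la\mathsf x^s\ra_\beta=\int_0^\infty\prod_{i=1}^4\widehat{a_i}(k)\,\varrho(dk),\qquad a_i(r)=r^{(-1)^is}\,\omega_{\tau_{i+1}-\tau_i}(r).
\]
\end{cor}

\section{The Berezin--Wiener integral along an arc}\label{Arc}

\subsection{The transition operator}

By (\ref{free}), the weight on an arc is $\exp\big(-\half\int\dot u^2+\half\int\chi\dot\chi\big)$, up to a boundary term. We therefore let $u$ be a standard Brownian motion, with expectation $\bbE$, and we integrate over $\chi$ as follows.

Let $\cB$ be the space of series
\[
F=\sum_{j\geq0}\int_{s_1<\dots<s_j}F_j(ds)\,\chi(s_1)\cdots\chi(s_j),
\]
where the $F_j$ are finite signed measures, and $\|F\|=\sum_j\|F_j\|<\infty$. To multiply two terms, take the product measure, discard the diagonals and reorder the $\chi$'s with signs. This makes $\cB$ a supercommutative Banach algebra. The \emph{fermionic integral} is the continuous linear map
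\[
\bbF:\cB\to\Cl,\qquad \bbF(F)=\sum_j\Big(\int F_j\Big)c^j .
\]
The antisymmetric matrix with all entries equal to $1$ above the diagonal has Pfaffian $1$. So $\tr\bbF$ is given by Wick's rule with covariance $\half\operatorname{sgn}(s'-s)$, which is the antiperiodic Green function of the weight $\exp(\half\int\chi\dot\chi)$. If all times occurring in $F$ precede those occurring in $\tilde F$, then
\begin{equation}\label{mult}
\bbF(F\tilde F)=\bbF(F)\,\bbF(\tilde F).
\end{equation}
The \emph{Berezin--Wiener integral} is $\bbE\,\bbF(F)$. It is defined when $\bbE\|F\|<\infty$.

Solve the equations (\ref{free}) in $\cB$, starting from $b(0)=b_0$. Put
\[
A=\int_0^\tau y\,ds,\qquad B=\int_0^\tau y^2ds,\qquad M_j=\int_{0<s_1<\dots<s_j<\tau}\ \prod_{i=1}^jy(s_i)\chi(s_i)\,ds_i .
\]
The Euclidean invariants of $t_0$ and $t(\tau)$ are $T=B-M_2$ and $\eta=M_1$. Counting shuffles with signs gives $M_2^j/j!=M_{2j}$ and $M_1M_{2j}=M_{2j+1}$. Moreover, $\|M_j\|=A^j/j!$ and $\bbF(M_j)=(Ac)^j/j!$.

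Let $\cE$ be the algebra spanned by the $\Cl$-valued functions
\[
e^{-\mu^2x/2}\,\xi^\epsilon f(u)\,c^{\epsilon'},\qquad\mu>0,\quad\epsilon,\epsilon'\in\{0,1\},
\]
where each derivative of $f$ is $O(e^{\ell|u|})$ for some $\ell$. Since $A^2\leq\tau B$, we have
\[
\|e^{-\mu^2T/2}\|\leq e^{-\mu^2B/2}\cosh(\mu A/\sqrt2)\leq e^{\tau/4}.
\]
As $A$ and $e^{|u(\tau)|}$ have moments of all orders, finite products of functions $F(b(s))$, with $F\in\cE$, are integrable. We define, linearly for right multiplication by $c$,
\[
P_\tau F(b_0)=\bbE\,\bbF\big(F(b(\tau))\big),\qquad F\in\cE .
\]

\begin{lem}\label{FK}
The operators $P_\tau$ form a semigroup on $\cE$, with generator
\[
H=\half\partial_u^2+y^2\partial_x+y\,cD,
\]
and
\begin{equation}\label{FKformula}
P_\tau F(b_0)=\bbE\big[e^{B\partial_x+A\,cD}F(t_0,u(\tau))\big].
\end{equation}
For $0<s_1<\dots<s_n$, the Berezin--Wiener integral of $\prod_iF_i(b(s_i))\chi(s_i)^{\epsilon_i}$, with scalar $F_i\in\cE$, is
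\[
P_{s_1}F_1c^{\epsilon_1}P_{s_2-s_1}F_2c^{\epsilon_2}\cdots P_{s_n-s_{n-1}}F_nc^{\epsilon_n}\,(b_0).
\]
\end{lem}

\begin{proof}
By (\ref{Taylor}),
\[
F(t(\tau))=e^{B\partial_x}\sum_j(-\partial_x)^j(M_{2j}+M_{2j+1}D)F(t_0).
\]
Since $(cD)^2=-\half\partial_x$, applying $\bbF$ gives (\ref{FKformula}). Differentiating under the expectation shows that $P_\tau F\in\cE$.

On the functions with $\partial_x=-\mu^2/2$, the operator $cD$ has eigenvalues $\pm\mu/2$. On the two eigenspaces, (\ref{FKformula}) is the ordinary Feynman--Kac formula for
\[
H_\pm=\half\big(\partial_u^2-\mu^2y^2\pm\mu y\big).
\]
This proves the first assertion. For the last one, expand $F_n(b(s_n))$ around $t(s_{n-1})$. The increments involve $\chi$ only on $(s_{n-1},s_n)$. So (\ref{mult}) and the Markov property of $u$ remove the last time, and we conclude by induction.
\end{proof}

\subsection{The special functions}

We have
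\[
w_k(r)=\sqrt r\int_0^\infty e^{-r\cosh s}\cosh\big((\half+ik)s\big)\,ds .
\]
Hence $|w_k(r)|\leq\sqrt{\pi/2}\,e^{-r}$, and $e^rw_k(r)\to\sqrt{\pi/2}$ as $r\to\infty$. The recurrence relation for $K_\nu$ reads
\begin{equation}\label{rec}
r\partial_rw_k=-ik\,w_k-r\,\overline{w_k}.
\end{equation}
It implies that $w_k^\pm(\mu e^u)$ is an eigenfunction of $H_\pm$, with eigenvalue $-k^2/2$.

We use the Plancherel theorem for the Lebedev--Skalskaya transforms \cite{Yak}: each of the two maps $a\mapsto\int a\,w_k^\pm\,dr/r$ is unitary from $L^2(\bbR_+,dr/r)$ onto $L^2(\bbR_+,\varrho)$. In particular $\widehat{\omega_\tau}(k)=e^{-\tau k^2/2}$, and the heat kernel of $H_\pm$ is
\begin{equation}\label{heat}
p^\pm_\tau(u_0,u_1)=\int_0^\infty e^{-\tau k^2/2}\,w_k^\pm(\mu y_0)\,w_k^\pm(\mu y_1)\,\varrho(dk).
\end{equation}

\begin{lem}\label{Product}
For $r_1,r_2>0$,
\begin{equation}\label{prod}
w_k^\pm(r_1)w_k^\pm(r_2)=\frac14\int_0^\infty e^{-\frac T2-\frac{r_1^2+r_2^2}{2T}}\Big(\frac{r_1+r_2}T\pm1\Big)\,w_k^+\Big(\frac{r_1r_2}T\Big)\frac{dT}{\sqrt T}.
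\end{equation}
In particular,
\begin{equation}\label{prodT}
w_k^+(r_1)w_k^+(r_2)=\int_0^\infty\cT(r_1,r_2,r_3)\,w_k^+(r_3)\,\frac{dr_3}{r_3}.
\end{equation}
\end{lem}

\begin{proof}
Macdonald's product formula \cite[\S13.71]{Wat} reads
\[
w_k(r_1)w_k(r_2)=\frac12\int_0^\infty e^{-\frac T2-\frac{r_1^2+r_2^2}{2T}}\,w_k\Big(\frac{r_1r_2}T\Big)\frac{dT}{\sqrt T}.
\]
Its real part is the difference of the two identities (\ref{prod}). Now apply $r_1\partial_{r_1}-r_2\partial_{r_2}$ to it, and take real parts. By (\ref{rec}), the left side becomes $(r_2-r_1)\operatorname{Re}\big(w_k(r_1)\overline{w_k(r_2)}\big)$. On the right, the integrand is multiplied by $(r_2^2-r_1^2)/T$. Dividing by $r_2-r_1$ gives the sum of the two identities. Finally, (\ref{prodT}) follows by setting $r_3=r_1r_2/T$.
\end{proof}

\begin{lem}
The function $\omega_\tau$ is nonnegative and belongs to $\cR$.
\end{lem}

\begin{proof}
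Take $\mu=1$ in (\ref{heat}). By dominated convergence,
\[
\omega_\tau(y_1)=\lim_{u_0\to+\infty}\sqrt{2/\pi}\;e^{y_0}\,p_\tau^+(u_0,u_1)\geq0 .
\]
Performing the Gaussian integral over $k$ in (\ref{omega}), we find
\[
\omega_\tau(r)=\Big(\frac2\pi\Big)^{3/2}\sqrt{\frac r\tau}\int_0^\infty e^{(\pi^2-s^2)/2\tau}\,e^{-r\cosh s}\cosh\Big(\frac s2\Big)\cos\Big(\frac{\pi s}\tau\Big)ds .
\]
This integral is smooth on $[0,\infty)$, and decays exponentially with all its derivatives. Its derivatives at $r=0$ are linear combinations of the integrals
\[
\int_0^\infty e^{-s^2/2\tau}\cosh(ms)\cos(\pi s/\tau)\,ds,\qquad m\in\half+\mathbb Z .
\]
These are proportional to $\cos\pi m$, so they vanish.
\end{proof}

\subsection{The transition kernel}

Let $a\in\cR$. For two points $b_0,b_1$, write $T=T_{01}$ and $\eta=\eta_{01}$. For $T>0$, put
\begin{equation}\label{kernel}
\begin{gathered}
\sK[a](b_0,b_1)=\kappa_0\,\eta-\kappa_1\,c,\\
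\kappa_1=\frac1{2\sqrt T}\,e^{-\frac{y_0^2+y_1^2}{2T}}\,a\Big(\frac{y_0y_1}T\Big),\qquad\kappa_0=\frac{y_0+y_1}{2T}\,\kappa_1 .
\end{gathered}
\end{equation}
Extended by zero to $T\leq0$, this is a smooth odd function.

\begin{pro}\label{Kernel}
For $F\in\cE$, one has $P_\tau F(b_0)=\int db_1\,\sK[\omega_\tau](b_0,b_1)F(b_1)$.
\end{pro}

\begin{proof}
Take $(T,\eta)$ as coordinates for $t_1$. By (\ref{Taylor}), the right side equals
\begin{equation}\label{real}
\int_0^\infty dT\int du_1\;(\kappa_0+\kappa_1\,cD)F(x_0+T,\xi_0,u_1).
\end{equation}
In view of Lemma \ref{FK}, we must show that
\begin{equation}\label{Laplace}
\int_0^\infty e^{-\mu^2T/2}\Big(\kappa_0\pm\frac\mu2\kappa_1\Big)dT=p_\tau^\pm(u_0,u_1).
\end{equation}
Insert (\ref{prod}), with $r_1=\mu y_0$ and $r_2=\mu y_1$, in (\ref{heat}). The bound on $w_k$ allows us to exchange the integrals. Replacing $T$ by $\mu^2T$ then gives (\ref{Laplace}). The integral (\ref{real}) converges absolutely, because $\kappa_0,\kappa_1\geq0$.
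\end{proof}

We now extend $P_\tau$ to smooth functions. Fix $x_*$, and put
\[
\|F\|_{j,\ell}=\sup_{x\geq x_*}\,e^{x-\ell|u|}\max_{|\alpha|\leq j}|\partial^\alpha F|,
\]
where the $\partial^\alpha F$ are the derivatives in $(x,u)$ of the components of $F$. Let $\cD$ be the space of smooth $\Cl$-valued functions which vanish for large $x$, and such that, for all $x_*$ and $j$, one of the norms $\|F\|_{j,\ell}$ is finite.

\begin{lem}\label{Extension}
Formula (\ref{real}) extends $P_s$ to $\cD$, which it preserves. For $0\leq s\leq\tau$,
\begin{equation}\label{bound}
\|P_sF\|_{j,\ell+1}\leq C\,\|F\|_{j+1,\ell},
\end{equation}
with $C$ independent of $s$ and $F$. This is the only extension continuous in these norms, and $\frac d{ds}P_sF=HP_sF=P_sHF$ on $\cD$.
\end{lem}

\begin{proof}
By scaling, (\ref{real}) can be rewritten as
\[
P_sF(x,\xi,u)=\iint(\kappa_0+y\,\kappa_1\,cD)F(x+y^2T,\xi,u+v)\,dT\,dv,
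\]
where $\kappa_0,\kappa_1$ are now taken at $u_0=0$, $u_1=v$. Letting $\mu\to0$ in (\ref{Laplace}) and in the Feynman--Kac formula, we get
\[
\iint(\kappa_0+\kappa_1)\,e^{\ell|v|}\,dT\,dv=\bbE\big[(1+A)e^{\ell|u(s)|}\big],
\]
which is bounded for $s\leq\tau$. Derivatives in $u$ produce powers of $y^2T$, and these are absorbed by the factor $e^{-y^2T}$ coming from the norm. This proves (\ref{bound}).

On $x\geq x_*$, an element of $\cD$ is a smooth function of $e^{-x}\in[0,e^{-x_*}]$, vanishing at the origin. Its Bernstein polynomials in $e^{-x}$ belong to $\cE$, and converge to it in $\|\cdot\|_{j,\ell}$ for every $j$ and large enough $\ell$. Uniqueness follows. The identities
\[
P_sF-F=\int_0^sP_{s'}HF\,ds'=\int_0^sHP_{s'}F\,ds'
\]
hold on $\cE$, and pass to the limit.
\end{proof}

\section{The integral on the supercircle from the projective invariants}\label{Gluing}

For a side $(Z_{i-1},Z_i)$ and a weight $a\in\cR$, let $e_i[a]$ be the factor (\ref{edge}) with $a$ in place of $\omega_{\tau_i-\tau_{i-1}}$. We study (\ref{Omega}) for arbitrary weights $a_1,\dots,a_n\in\cR$ on the sides.

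\subsection{From the kernel to the invariants}

For a pair $(Z_0,Z_1)$, put
\[
\sOut_{01}=\exp\Big(-\frac{y_0^2}{2T}-\frac{y_0\eta}Tc\Big),\qquad\sIn_{01}=\exp\Big(-\frac{y_1^2}{2T}+\frac{y_1\eta}Tc\Big).
\]
In linear coordinates,
\[
\frac{y_1^2}T=\frac{p_0}{p_1\lambda_{01}},\qquad\frac{y_1\eta}T=\frac{p_0\zeta_1-p_1\zeta_0}{p_1\lambda_{01}}.
\]
So $\sIn_{01}$ is defined as soon as $p_1>0$, whatever the sign of $p_0$. Likewise, $\sOut_{01}$ is defined as soon as $p_0>0$. The identities below extend to these domains by analyticity.

\begin{lem}\label{Split}
One has
\begin{align}
db_1\,\sK[a](b_0,b_1)&=(y_1/y_0)^{1/2}\,\sOut_{01}\,e_1[a]\,\sIn_{01},\label{s1}\\
\sIn_{01}\,\sOut_{12}&=v_1,\label{s2}\\
c\;\sIn_{01}&=\sIn_{01}\,(c-y_1\eta_{01}/T_{01}).\label{s3}
\end{align}
\end{lem}

\begin{proof}
For an odd scalar $\sigma$ we have $c\sigma c=-\sigma/2$. Hence
\[
\Big(1-\frac{y_0\eta}Tc\Big)c\Big(1+\frac{y_1\eta}Tc\Big)=c-\frac{y_0+y_1}{2T}\eta .
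\]
Together with $db_1=y_1dZ_1$ and $dZ_1\,c=-c\,dZ_1$, this gives (\ref{s1}). The same rule gives (\ref{s3}).

Put $\sigma_-=y_1\eta_{01}/T_{01}$ and $\sigma_+=y_1\eta_{12}/T_{12}$. Then
\[
(1+\sigma_-c)(1-\sigma_+c)=\exp\big(\half\sigma_-\sigma_++(\sigma_--\sigma_+)c\big).
\]
By (\ref{Taylor}) and (\ref{lambdaTheta}),
\[
\frac{y_1^2}{T_{01}}+\frac{y_1^2}{T_{12}}-\sigma_-\sigma_+=\frac{\lambda_{02}}{\lambda_{01}\lambda_{12}},\qquad\sigma_--\sigma_+=-\frac{\Theta_{012}}{\lambda_{01}\lambda_{12}}.
\]
This proves (\ref{s2}).
\end{proof}

We record three consequences.

\smallskip\noindent\emph{The fermion.} By (\ref{nu}) and (\ref{s3}), the rule (\ref{Omega}) for $\nu_i$ has a simple form when $p_i>0$: a factor $\chi(\tau_i)$ becomes a factor $c$, placed between $\sIn_{i-1,i}$ and $\sOut_{i,i+1}$.

\smallskip\noindent\emph{Two points.} If $n=2$, then $Z_{i+1}=-Z_{i-1}$. So $\lambda_{i-1,i+1}$ and $\Theta_{i-1,i,i+1}$ vanish, and $v_i=1$. Since $\tr(c\,dZ_1\,c\,dZ_2)=-\half dZ_1dZ_2$, the normalization (\ref{Haar}) gives
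\begin{equation}\label{two}
\int_{\cC_2/G}\frac{\tr(e_1[a]\,e_2[a'])}{dg}=\int_0^\infty a\,a'\,\frac{dr}r=\int_0^\infty\widehat a\;\widehat{a'}\,\varrho(dk).
\end{equation}

\smallskip\noindent\emph{Cyclic symmetry.} Let $\iota$ be the automorphism $c\mapsto-c$. For homogeneous $\Cl$-valued $Y_1,Y_2$, one checks that
\begin{equation}\label{twist}
\tr(Y_1Y_2)=(-1)^{|Y_1||Y_2|}\tr\big(Y_2\,\iota(Y_1)\big).
\end{equation}
The shift $i\mapsto i+n$ changes the signs of $dZ_i$, $\Theta_{i-1,i,i+1}$ and $\nu_i$. Thus $e_{i+n}=\iota(e_i)$ and $v_{i+n}=\iota(v_i)$, and $\Omega(F)$ does not depend on which point is numbered first.

\subsection{Integration over a vertex}

For $a,a'\in\cR$, define
\[
(a\star a')(r_3)=\iint\cT(r_1,r_2,r_3)\,a(r_1)\,a'(r_2)\,\frac{dr_1}{r_1}\frac{dr_2}{r_2}.
\]
Since $h_1+h_2+h_3\geq2r_3+r_1r_2/r_3$, the function $a\star a'$ belongs to $\cR$. By (\ref{prodT}),
\begin{equation}\label{conv}
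\widehat{a\star a'}=\widehat a\;\widehat{a'},\qquad\text{hence}\qquad\omega_\tau\star\omega_{\tau'}=\omega_{\tau+\tau'}.
\end{equation}

\begin{lem}\label{Vertex}
For $x_0<x_2$,
\begin{equation}\label{CK}
\int db_1\,\sK[a](b_0,b_1)\,\sK[a'](b_1,b_2)=\sK[a\star a'](b_0,b_2).
\end{equation}
Consequently, suppose that an observable does not involve a vertex of a polygon with $n\geq3$ sides. Integrating over that vertex removes it, and replaces the two adjacent weights $a,a'$ by $a\star a'$.
\end{lem}

\begin{proof}
Regard $(Z_0,Z_1,Z_2)$ as a point of $\cC_3$, so that $Z_{-1}=-Z_2$ and $Z_3=-Z_0$. The two-point case gives $\sIn_{-1,0}=\sOut_{02}^{-1}$ and $\sOut_{23}=\sIn_{02}^{-1}$. By Lemma \ref{Split}, (\ref{CK}) is then equivalent to
\[
\int_{Z_1}v_0\,e_1[a]\,v_1\,e_2[a']\,v_2=\half\sqrt{r_{02}}\;(a\star a')(r_{02})\,c\,dZ_2 .
\]
The integrand, extended by zero, is a Schwartz function of $Z_1\in\bbR^{2|1}$. Indeed, $\lambda_{01}$ and $\lambda_{12}$ are linear even coordinates for $Z_1$, and $a,a'\in\cR$. Both sides are therefore $G$-invariant, and it suffices to check (\ref{CK}) when $\xi_0=\xi_2=0$.

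In that case put $T_1=x_1-x_0$, $T_2=x_2-x_1$ and $T=T_1+T_2$. Let $\kappa_j$, $\kappa_j'$, $\kappa_j''$ be the components of the three kernels. We have
\[
\partial_{\xi_1}\big[(\kappa_0\xi_1-\kappa_1c)(-\kappa_0'\xi_1-\kappa_1'c)\big]=-(\kappa_0\kappa_1'+\kappa_1\kappa_0')\,c .
\]
So we must prove that $\iint(\kappa_0\kappa_1'+\kappa_1\kappa_0')\,dx_1du_1=\kappa_1''$. Put
\[
r_1=y_0y_1/T_1,\qquad r_2=y_1y_2/T_2,\qquad r_3=y_0y_2/T .
\]
The map $(x_1,u_1)\mapsto(r_1,r_2)$ is a diffeomorphism onto $\bbR_+^2$, and
\[
\frac{dr_1}{r_1}\frac{dr_2}{r_2}=\frac T{T_1T_2}\,dx_1du_1,\qquad h_1=\frac{y_2^2T_1}{T\,T_2},\quad h_2=\frac{y_0^2T_2}{T\,T_1},\quad h_3=\frac{y_1^2T}{T_1T_2}.
\]
It follows that
\begin{gather*}
\frac{y_0^2+y_1^2}{T_1}+\frac{y_1^2+y_2^2}{T_2}=\frac{y_0^2+y_2^2}T+h_1+h_2+h_3,\\
\sqrt{\frac{T_1T_2}T}\,\Big(\frac{y_0+y_1}{T_1}+\frac{y_1+y_2}{T_2}\Big)=\sqrt{h_1}+\sqrt{h_2}+\sqrt{h_3}.
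\end{gather*}
Substituting in (\ref{kernel}) gives the required equality.

For the last assertion, $G$-invariance lets us place the two neighbours of the vertex in the affine chart. We then split their factors by (\ref{s2}), and apply (\ref{CK}). Insertions of $\chi$ at the neighbours lie outside the two kernels, and are unaffected.
\end{proof}

\subsection{Proof of the first two parts of Theorem \ref{ThmA}}

Put $\hat h_i=\lambda_{i-1,i+1}/(\lambda_{i-1,i}\lambda_{i,i+1})$. We claim that, on the reduced space, $\Lambda$ is bounded by a polynomial in the $\hat h_i$ and the $r_{i-1,i}^{\pm1}$. This is clear for $n=2$. For $n\geq3$, send $Z_i$ to $(0,1)$. If $j<i<l<j+n$, the ratio $\lambda_{jl}/(\lambda_{ji}\lambda_{il})$ becomes the distance between the points $x_j$ and $x_l$ of the affine line. It is largest for the two neighbours of $i$, so
\[
\frac{\lambda_{jl}}{\lambda_{ji}\lambda_{il}}\leq\hat h_i .
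\]
Taking $l=i+1$ bounds all the $\lambda$'s from above, by induction. Multiplying the inequalities at two vertices $i,j$ of a triangle gives $\lambda_{ij}^{-2}\leq\hat h_i\hat h_j$. The claim follows.

Let $F$ be moderate. On a slice, the components of $\Omega(F)/dg$ and their derivatives are finite sums of terms of the form
\[
(\text{moderate function})\times\prod_ia_i^{(j_i)}(r_{i-1,i})\,e^{-\hat h_i/2}.
\]
They are therefore $O(\Lambda^{-M})$ for all $M$, and the integral converges absolutely.

A Berezin integral over a noncompact space may depend on the coordinates, so we must compare the slices. Let $\vartheta$ be a compactly supported smooth function on $\bbR$, equal to $1$ near $0$. The integral of $\vartheta(\Lambda/R)\,\Omega(F)/dg$ is the same on all slices, since its support is compact. As $R\to\infty$, it tends on each slice to the integral of $\Omega(F)/dg$, by dominated convergence. Hence all slices give the same value.

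Cyclic symmetry was proved above. If a time is added, we use a slice based on a side which is not subdivided, and integrate first over the new vertex. Lemma \ref{Vertex} and (\ref{conv}) show that $\la F\ra_\beta$ is unchanged. Since $\Omega$ involves only differences of times, it is rotation invariant. This proves the first part.

For the second part, split all the $v_i$ by (\ref{s2}), and move $e_1\sIn_{01}$ to the right by (\ref{twist}). By (\ref{s1}), the sides from $Z_1$ to $Z_n$ give the kernels $\sK[\omega_{\tau_i-\tau_{i-1}}]$. Proposition \ref{Kernel} and Lemma \ref{Extension} now yield (\ref{local}), with
\[
\Xi(b_n,b_1)=(y_1/y_n)^{1/2}\,\sOut_{n,n+1}\;\iota(e_1\,\sIn_{01}).
\]

\subsection{Proof of Theorem \ref{ThmB} and of its corollary}

The partition function is given by (\ref{two}), with $a=\omega_\tau$ and $a'=\omega_{\beta-\tau}$.

For the second part, note that a moderate function of the invariant $r$ of a side can be absorbed in the weight of that side. Every triangulation has a triangle with two sides on the polygon. Lemma \ref{Vertex} removes their common vertex and produces the factor $\cT$ of that triangle. The third edge is now a side, and we proceed by induction until (\ref{two}) applies.

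For the third part, we first show that
\begin{equation}\label{Mellin}
\int_0^\infty w_k^+(r)\,w_{k'}^+(r)\,r^\Delta\,\frac{dr}r=\Gamma_\Delta(k,k').
\end{equation}
We have $w_k^+w_{k'}^+=\half\operatorname{Re}(w_kw_{k'}+w_k\overline{w_{k'}})$. By \cite[6.576.4]{GR}, for $\operatorname{Re}\alpha=\operatorname{Re}\alpha'=\half$,
\[
\int_0^\infty K_\alpha(r)K_{\alpha'}(r)\,r^\Delta dr=\frac{2^{\Delta-2}}{\Gamma(\Delta+1)}\prod_{\pm,\pm}\Gamma\Big(\frac{\Delta+1\pm\alpha\pm\alpha'}2\Big).
\]
Taking $\alpha=\half+ik$ and $\alpha'=\half\pm ik'$, and using $\Gamma(z+1)=z\Gamma(z)$, we obtain (\ref{Mellin}). It shows in particular that $\Gamma_\Delta$ is bounded.

The faces are the vertices of a tree; choose a root. Let $\mathsf f$ be another face, and let $\gamma$ be the chord of $\mathsf f$ on the side of the root. Integrate over all points beyond $\gamma$. By induction, $\gamma$ becomes a side with weight $a_\gamma=r^{\Delta_\gamma}a_{\mathsf f}$. Here $a_{\mathsf f}$ is the $\star$-product of the functions $\omega$ of the arcs of $\mathsf f$, and of the weights $a_{\gamma'}$ of its other chords. By (\ref{conv}),
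\[
\widehat{a_{\mathsf f}}(k)=e^{-\tau_{\mathsf f}k^2/2}\prod_{\gamma'}\widehat{a_{\gamma'}}(k).
\]
The $\widehat{a_{\gamma'}}$ are bounded and $\tau_{\mathsf f}>0$, so the inversion formula $a_{\mathsf f}=\int\widehat{a_{\mathsf f}}\,w_k^+\varrho(dk)$ converges absolutely. With (\ref{Mellin}), it gives
\[
\widehat{a_\gamma}(k)=\int\Gamma_{\Delta_\gamma}(k,k')\,\widehat{a_{\mathsf f}}(k')\,\varrho(dk').
\]
We finish with (\ref{conv}) and (\ref{two}) at the root.

For the fourth part, let $D_1,D_2$ be the odd derivatives in $z_1,z_2$, and write $r=r(z_1,z_2)$. At $\theta_1=\theta_2=0$, we have $D_i\log r=\nu_i$ and $D_1D_2\log r=r$. The coefficient of $\theta_1\theta_2$ in $r^\Delta$ is therefore
\[
D_2D_1r^\Delta=-\Delta^2r^\Delta\nu_1\nu_2-\Delta r^{\Delta+1}.
\]
Since $c\,e_2=-e_2\,c$, we have $\tr(e_1c\,e_2c)=-\half\tr(e_1e_2)$. So $\nu_1\nu_2$ may be replaced by $-\half$. The terms linear in the $\theta_i$ contribute nothing, because $\tr(e_1c\,e_2)=\tr(e_1e_2c)=0$.

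Finally, $\mathsf x=r_{23}r_{14}/(r_{12}r_{34})$ involves only the sides of the quadrilateral. The corollary follows from the second part, Lemma \ref{Vertex}, (\ref{conv}) and (\ref{two}).\qed

\section{The Schwarzian derivative as an anomaly}\label{Anomaly}

\subsection{The Dirac operator}

The generator $H$ has a square root:
\[
H=Q^2,\qquad Q=c\,\partial_u+yD .
\]
A contactomorphism $\Psi$, with $D\psi=e^V$, acts on the points $b$ by $(t,u)\mapsto(\Psi(t),u+V(t))$. We let it act on $\Cl$-valued functions by
\[
R_\Psi F=m\,\Psi^*F,\qquad m=\exp\big(\half V-\half y^2V'+y\,DV\,c\big).
\]

\begin{pro}\label{Anom}
With $S=S(\Psi)$, one has
\begin{align*}
R_\Psi Q&=\big(Q+\half y^3S\big)R_\Psi,\\
R_\Psi H&=\big(H+\half y^4DS+\tfrac32y^3c\,S\big)R_\Psi .
\end{align*}
\end{pro}

\begin{proof}
Put $\sigma=yDV$ and $\phi=\half V-\half y^2V'$, so that $m=e^\phi(1+\sigma c)$. The chain rule gives $yD\,\Psi^*F=\Psi^*(yDF)+\sigma\Psi^*\partial_uF$. Hence
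\[
Q(m\,\Psi^*F)=(Qm)\,\Psi^*F+(cm+m\sigma)\,\Psi^*\partial_uF+m\,\Psi^*(yDF).
\]
As $cm+m\sigma=mc$, the last two terms add up to $R_\Psi QF$. Next,
\begin{align*}
e^{-\phi}Qm&=\big(-y^2V'c+\half\sigma-\half y^3D^3V\big)(1+\sigma c)-\half\sigma+y^2V'c\\
&=-\half y^3\big(D^3V-V'DV\big)(1+\sigma c).
\end{align*}
So $Qm=-\half y^3S\,m$, which is the first identity. The second follows by squaring, since $S^2=0$ and $Q\,y^3S+y^3S\,Q=y^4DS+3y^3cS$.
\end{proof}

Along the flow of $X_f$, the second identity becomes
\begin{equation}\label{comm}
[L_f,H]=W_f,
\end{equation}
where
\begin{align*}
L_f&=X_f+\half f'\partial_u+\tfrac14f'-\tfrac14y^2f''+\half y\,(Df')\,c,\\
W_f&=\tfrac14\big(y^4f'''+3y^3c\,D^5f\big).
\end{align*}
These operators have the following meaning. The cocycle property of $S$ gives $\delta_XS(\Phi)=\half(D\psi)^3(D^5f)\circ\Phi$. So $W_f$ is $\cW_X$, with $\chi$ replaced by $c$. Also,
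\[
\delta_Xu=\half f',\qquad\delta_X\chi=\half yDf'=[L_f,c].
\]
So $[L_f,F]=\delta_XF$ for every function $F(b,\chi)$, viewed as a multiplication operator with $\chi$ replaced by $c$.

\subsection{Proof of the third part of Theorem \ref{ThmA}}

Let $f$ have compact support. Then $L_f$ preserves $\cD$. By Lemma \ref{Extension} and (\ref{comm}), the derivative of $s\mapsto P_sL_fP_{\tau-s}$ is $-P_sW_fP_{\tau-s}$. Hence, on $\cD$,
\begin{equation}\label{Duhamel}
L_fP_\tau=P_\tau L_f+\int_0^\tau P_sW_fP_{\tau-s}\,ds .
\end{equation}

The quantity $I(F\,\cW_X(\tau))$ is an integral over $\cC_{n+1}$. It converges, because its integrand is a Schwartz function of the additional point. In an affine chart containing the arc $(\tau_i,\tau_{i+1})$ of $\tau$, it is obtained by replacing the kernel of that arc by the operator $P_{\tau-\tau_i}W_fP_{\tau_{i+1}-\tau}$. By (\ref{bound}), it is therefore bounded, uniformly in $\tau$, by finitely many derivatives of $F$, when the support of $F$ stays in a fixed compact set. So both terms of (\ref{Ward}) are continuous in $F$.

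Using a partition of unity and the density of sums of products, we may assume that $F=F_1\cdots F_n$. We may also assume that the supports of the $F_i$ are small, and lie over disjoint closed intervals $J_1,\dots,J_n$ of the projective line. Consider the $n$ closed arcs formed by two consecutive intervals and the gap between them. Since $n\geq3$, their complements cover the projective line. Applying a partition of unity to the contact Hamiltonian of $X$, we may assume that $X$ vanishes near one of these arcs. By cyclic symmetry and $G$-invariance, we may take it to be the arc from $J_n$ to $J_1$, and suppose that its gap contains the point at infinity.

Now $X=X_f$, where $f$ has compact support and vanishes near $J_1$ and $J_n$, and formula (\ref{local}) applies. We have $\delta_XF_1=\delta_XF_n=0$, and the arc through infinity does not contribute to the second term of (\ref{Ward}). For $b_1$ in the support of $F_1$,
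\[
0=\Big[L_f\,P_{\tau_2-\tau_1}F_2\cdots P_{\tau_n-\tau_{n-1}}F_n\,\Xi(\,\cdot\,,b_1)\Big](b_1).
\]
Move $L_f$ to the right, until it annihilates $F_n\Xi$. Passing through $F_i$ produces $\delta_XF_i$. By (\ref{Duhamel}), passing through $P_{\tau_{i+1}-\tau_i}$ produces the insertion of $W_f$, integrated over $(\tau_i,\tau_{i+1})$. Multiply by $F_1$ on the left, take the trace and integrate over $b_1$. The result is (\ref{Ward}).\qed

\subsection{Uniqueness}

On an arc, the integration by parts formula is (\ref{Duhamel}), and its derivative at $\tau=0$ is (\ref{comm}). This relation leaves no freedom in the Hamiltonian, except for a factor $e^{\mathrm{const}\cdot\beta}$ in the integral.

\begin{pro}\label{Unique}
Let $\tilde H$ be an even linear operator on $\cD$, commuting with right multiplication by $c$. If $[L_f,\tilde H]=W_f$ for all compactly supported $f$, then $\tilde H-H$ is a constant.
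\end{pro}

\begin{proof}
The operator $Y=\tilde H-H$ commutes with all the $L_f$. Let $f$ and $f_1=f_1(x)$ have compact support, with $f_1=1$ near the support of $f$. The operator $L_{e^{ax}f}L_{e^{-ax}f_1}$ is a polynomial of degree four in the real parameter $a$. Its leading coefficient is the multiplication by $fM$, where
\[
M=\big(\tfrac14y^2-\half y\,\xi c\big)^2 .
\]
So $Y$ commutes with $fM$ for every such $f$. In particular $f_1M\,Y(fF)=Y(fMF)=fM\,YF$. As $M$ is invertible and $f_1$ is arbitrary, $Y$ commutes with $f$. Hence $Y$ is local in $x$, and commutes with the multiplications by $x$, $\xi$ and $M$.

We have $M=y^4/16$ at $\xi=0$. So a function $F\in\cD$ vanishing at $(x_0,0,u_0)$ can be written as
\[
F=(x-x_0)F_1+\xi F_2+(M-y_0^4/16)F_3,\qquad F_j\in\cD .
\]
It follows that $YF$ also vanishes at that point. Since $Y$ is even and commutes with right multiplication by $c$, there is a scalar function $\alpha(x,u)$ such that $YF=\alpha F$ on $\xi=0$.

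By locality, $Y$ commutes with $L_f$ for $f=1$, $f=x$, and $f=\varepsilon\xi$ with $\varepsilon$ odd. The first two cases show that $\alpha$ is constant. In the third, $L_f$ is a multiple of $\partial_\xi-\xi\partial_x$. The image of $Y-\alpha$ is stable under this operator, and its elements vanish on $\xi=0$. It is therefore zero.
\end{proof}

\section{Conclusion and outlook}\label{Conclusion}

The $N=1$ super Schwarzian field theory is built from the projective invariants of the supercircle. The two-point invariant $r$ carries the dynamics, through the function $\omega_\tau$. The even and odd three-point invariants glue the arcs. The Schwarzian derivative is recovered from the Dirac operator $Q$, and it governs the behaviour of the integral under all contact vector fields.

Let us be precise about the scope. The object constructed is a linear functional on the observables depending on finitely many points, and we do not claim that it is a positive measure on a space of fields. Its transformation law is proved in infinitesimal form. Uniqueness is proved for the generator, not among arbitrary functionals. Correlation functions with crossing chords are defined, and (\ref{Omega}) expresses them as explicit Berezin integrals of dimension $(2n-3|n-2)$, but we have not reduced them to $6j$-symbols.

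We have not treated the Schwarzian derivative of the supercircle with $N=2$. There the frame $e^u$ becomes complex, and the theory is expected to have supersymmetric ground states \cite{SW,LMRS}. The factorization of Lemma \ref{Split} suggests how to approach that case.

\begin{thebibliography}{99}

\bibitem{AMS} L. Alili, H. Matsumoto, T. Shiraishi, \emph{On a triplet of exponential Brownian functionals}, S\'eminaire de Probabilit\'es XXXV, Lecture Notes in Math. 1755, Springer (2001), 396--415.

\bibitem{BAK} D. Bagrets, A. Altland, A. Kamenev, \emph{Sachdev--Ye--Kitaev model as Liouville quantum mechanics}, Nucl. Phys. B 911 (2016), 191--205.

\bibitem{BLW} R. Bauerschmidt, I. Losev, P. Wildemann, \emph{Probabilistic definition of the Schwarzian field theory}, arXiv:2406.17068.

\bibitem{BS} V. Belokurov, E. Shavgulidze, \emph{Exact solution of the Schwarzian theory}, Phys. Rev. D 96 (2017), 101701.

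\bibitem{DM} P. Deligne, J. Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, in Quantum Fields and Strings: A Course for Mathematicians, Vol. 1, AMS (1999), 41--97.

\bibitem{FM} Y. Fan, T. Mertens, \emph{Supergroup structure of Jackiw--Teitelboim supergravity}, JHEP 08 (2022), 002.

\bibitem{Fri} D. Friedan, \emph{Notes on string theory and two dimensional conformal field theory}, in Unified String Theories, World Scientific (1986), 162--213.

\bibitem{FGMS} W. Fu, D. Gaiotto, J. Maldacena, S. Sachdev, \emph{Supersymmetric Sachdev--Ye--Kitaev models}, Phys. Rev. D 95 (2017), 026009.

\bibitem{GR} I. Gradshteyn, I. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press (2007).

\bibitem{KS} A. Kitaev, S. J. Suh, \emph{Statistical mechanics of a two-dimensional black hole}, JHEP 05 (2019), 198.

\bibitem{LMRS} H. Lin, J. Maldacena, L. Rozenberg, J. Shan, \emph{Looking at supersymmetric black holes for a very long time}, SciPost Phys. 14 (2023), 128.

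\bibitem{Los} I. Losev, \emph{Probabilistic correlation functions of the Schwarzian field theory}, arXiv:2406.17071.

\bibitem{Man} Yu. I. Manin, \emph{Topics in Noncommutative Geometry}, Princeton University Press (1991).

\bibitem{MTV} T. Mertens, G. Turiaci, H. Verlinde, \emph{Solving the Schwarzian via the conformal bootstrap}, JHEP 08 (2017), 136; arXiv:1705.08408.

\bibitem{MD} J.-P. Michel, C. Duval, \emph{On the projective geometry of the supercircle: a unified construction of the super cross-ratio and Schwarzian derivative}, Int. Math. Res. Not. (2008); arXiv:0710.1544.

\bibitem{PZ} R. Penner, A. Zeitlin, \emph{Decorated super-Teichm\"uller space}, J. Differential Geom. 111 (2019), 527--566.

\bibitem{Rad} A. Radul, \emph{Superstring Schwarz derivative and the Bott cocycle}, in Integrable and Superintegrable Systems, World Scientific (1990), 336--351.

\bibitem{Rog} A. Rogers, \emph{Fermionic path integration and Grassmann Brownian motion}, Comm. Math. Phys. 113 (1987), 353--368.

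\bibitem{SW} D. Stanford, E. Witten, \emph{Fermionic localization of the Schwarzian theory}, JHEP 10 (2017), 008.

\bibitem{SW2} D. Stanford, E. Witten, \emph{JT gravity and the ensembles of random matrix theory}, Adv. Theor. Math. Phys. 24 (2020), 1475--1680.

\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press (1944).

\bibitem{Yak} S. Yakubovich, \emph{Index Transforms}, World Scientific (1996).

\bibitem{Yan} Z. Yang, \emph{The quantum gravity dynamics of near extremal black holes}, JHEP 05 (2019), 205.

\bibitem{Yor} M. Yor, \emph{On some exponential functionals of Brownian motion}, Adv. in Appl. Probab. 24 (1992), 509--531.

\end{thebibliography}

\end{document}
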